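\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title{Overrelaxation Lowers the Dynamical Exponent\\
of Spin Waves in the Fully Frustrated XY Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We propose a hybrid overrelaxation algorithm for the fully frustrated XY
model in which the number of microcanonical sweeps follows a heavy-tailed
law. It is local and needs no tuning. On an $L\times L$ lattice, at every
temperature, we prove that the integrated autocorrelation time is $O(L)$
sweeps for the longest spin-current mode, and $O(L^{4/3}\ln^2L)$ sweeps for
every spin-wave observable of bounded kurtosis. Wherever the helicity modulus
stays positive, heat bath with any fixed admixture of overrelaxation needs
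order $L^2$, and no mixture does better than order $L$. The speedup for spin
waves therefore grows as a power of $L$. On all other observables the
algorithm loses at most a constant factor against the customary mixtures.
We do not lower the chiral exponent.
\end{abstract}

\section{Introduction}

The fully frustrated XY (FFXY) model \cite{Villain,Teitel} has the partition
function
\begin{equation}
Z=\int\prod_i\frac{d\theta_i}{2\pi}\,e^{-\beta H},\qquad
H=-\sum_{\langle ij\rangle}J_{ij}\cos(\theta_i-\theta_j).
\end{equation}
The angles live on a periodic $L\times L$ square lattice. We take $J_{ij}=-1$
on the horizontal bonds of every second row and $J_{ij}=1$ elsewhere. The
model describes a Josephson junction array with half a flux quantum per cell.

Two kinds of variables relax slowly in simulations. The plaquette chiralities
order near $\beta=2.21$. The spins acquire a nonzero helicity modulus at
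$\beta\approx2.24$ \cite{HPV}. Beyond that point the spin waves are massless
and cause critical slowing down at every temperature.

Gro\ss e Pawig and Pinn \cite{PP} applied microcanonical overrelaxation (OR)
\cite{Adler,Creutz,BW} to this model. At $\beta=2.2$ they measured a speedup
of about 3 with $N=3$ OR sweeps per cycle, and of about 10 with $N=3L/8$. In
units of work, the dynamical exponent stayed near $2.3$. Loison \cite{Loison}
found a similar gain on the triangular lattice. Hasenbusch, Pelissetto and
Vicari \cite{HPV} saw a much larger benefit at the spin transition. For
unfrustrated models, numerical exponents near one have long been known
\cite{Gupta,CP3}.

The published proofs of such a reduction that we know of concern Gaussian
fields \cite{Wolff,HK}. For Hamiltonian dynamics there are square-root
speedups under convexity \cite{CLW,EL}, but these bounds lose the gain when
the action has negative curvature of order one, as $H$ does. In the other
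direction, Masaoka, Soejima and Watanabe \cite{MSW} proved $z\ge2$ for local
critical dynamics with detailed balance.

Here we prove that OR does reduce the exponent in the spin-wave sector of the
FFXY model. We make no harmonic approximation, and vortices and domain walls
are included. The argument rests on an exact conservation law of checkerboard
OR sweeps. Table~\ref{tab} summarizes the outcome.

\begin{table}[ht]
\small
\begin{center}
\begin{tabular}{|l||c|c|}
\hline
algorithm & longest current mode & slowest spin-wave observable\\
\hline
heat bath, or any fixed $N$ & $\asymp L^2$ & $\ge cL^2$\\
any law for $N$ & $\ge cL$ & $\ge cL$\\
scale-free law for $N$ & $\asymp L$ & $\le CL^{4/3}\ln^2L$\\
\hline
\end{tabular}
\caption{\label{tab}\small Integrated autocorrelation times, in sweeps. The
last column refers to observables of bounded kurtosis. The upper bounds hold
at every $\beta$. The lower bounds hold wherever the helicity modulus stays
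positive.}
\end{center}
\end{table}

The results have three limitations. First, we treat checkerboard order with
heat bath as the ergodic step, whereas ref.~\cite{PP} uses typewriter order
and Metropolis reflections. The order matters even for free fields \cite{HK}.
Second, we do not prove that the helicity modulus stays positive as
$L\to\infty$. An unbounded speedup is nevertheless obtained without this
input, from Theorems \ref{th1}(iii) and \ref{th2}(ii). Third, for the
chirality we only show that the new algorithm keeps the gain of the old
mixtures, up to a constant.

Several ideas are borrowed. Random trajectory lengths go back to Mackenzie
\cite{Mac}, and power-law parameters replace tuning in evolutionary
computation \cite{ABD}. That a conserved generator of rotations makes spin
waves propagate is familiar from critical dynamics \cite{HH}. Lemma~\ref{var}
is an instance of the sector condition method \cite{KLO}. The polynomial
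filter of section~3 is in the spirit of refs.~\cite{GH,MSW}.

\section{Observables and Algorithms}

Throughout, $L\ge8$ is a multiple of 4, and $A,B$ are the checkerboard
sublattices. We write $\langle\cdot\rangle$ for the Gibbs average,
$(f,g)=\langle fg\rangle$, $\|f\|_p=\langle|f|^p\rangle^{1/p}$ and
$\|f\|=\|f\|_2$. Positive constants $c,C$ depend only on $\beta$ unless
stated otherwise.

A \emph{twist} is an integer function $a$ on the sites with $a_0=0$ and
$|a_i-a_j|=1$ on every bond. Its amplitude $\ell=\max|a_i|\le L$ plays the
role of a wavelength. The longest twist is the \emph{pyramid}
\[
a_i=\alpha(i_x)+\alpha(i_y),\qquad \alpha(m)=\min(m,L-m),\qquad \ell=L .
\]
For $X=A,B$ put
$\partial_X=L^{-1}\sum_{i\in X}a_i\,\partial/\partial\theta_i$, and let
$\partial=\partial_A+\partial_B$. The sublattice torques and the
\emph{current mode} of the twist are
\begin{equation}
D_X=\partial_XH,\qquad
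x=D_A+D_B=\frac1L\sum_{\langle ij\rangle}(a_i-a_j)J_{ij}\sin(\theta_i-\theta_j).
\end{equation}
The adjoint of $\partial$ is $\partial^*=\beta x-\partial$.

The configurations $\theta+sa$, with $s$ taken modulo $2\pi$, form a closed
orbit. Let $\Pi f$ be the Boltzmann average of $f$ over this orbit. We call
$f$ a \emph{spin-wave observable} if $\Pi f=0$. Examples are $x$ and the mode
energy $\partial^*x=\beta x^2+H/L^2$. Every observable, for instance the spin
susceptibility, has a spin-wave part $f-\Pi f$.

Define $\epsilon_0>0$ by
$e^{4\beta\epsilon_0}=\int_0^{2\pi}e^{\beta\cos s}\,ds/2\pi$. It increases
with $\beta$. Cover the lattice by $L^2/2$ disjoint bonds and apply Jensen's
inequality in the product measure of these bonds. All other bonds have mean
zero, so
\begin{equation}\label{Zlow}
Z\ge e^{2\beta\epsilon_0L^2}.
\end{equation}
Since $\ln Z$ is convex in $\beta$ and vanishes at $\beta=0$, we have
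$-\beta\langle H\rangle\ge\ln Z$. Integration by parts then gives
\begin{equation}\label{norms}
2\epsilon_0\le\beta\|x\|^2=-\langle H\rangle/L^2\le2,\qquad
\beta\|D_X\|^2\le2\ell^2 .
\end{equation}

Let $y$ be one of $x$, $D_A/\ell$, $D_B/\ell$. It is the derivative of $H$
along a translation of the angles on which $|H''|\le2$. Translation invariance
of $\prod d\theta_i$ therefore yields
\begin{equation}\label{tail}
\langle e^{\beta sy}\rangle\le e^{\beta s^2},\qquad
{\rm Prob}(|y|>r)\le2e^{-\beta r^2/4}.
\end{equation}

Let $I_m$ be the sum of $J_{ij}\sin(\theta_i-\theta_j)$ over the horizontal
bonds with $j$ in column $m$ and $i$ in column $m+1$. Put
$I=L^{-1}\sum_mI_m$. Let $e$ be the mean of $J_{ij}\cos(\theta_i-\theta_j)$
over the horizontal bonds. The helicity modulus is
\[
\Upsilon=e-\beta\|I\|^2 .
\]

The algorithms are built from the following steps, written as operators on
observables.

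\vskip3mm
\noindent{\bf Heat Bath (HB):}\\
$E_X$ resamples the spins of $X$ given the other sublattice. It is an
orthogonal projection. A sweep is $E_AE_B$. We put
\[
\Delta=2-E_A-E_B,\qquad \cE(g)=(g,\Delta g)=\|g-E_Ag\|^2+\|g-E_Bg\|^2 .
\]

\vskip1mm
\noindent{\bf Overrelaxation (OR):}\\
$R_X$ reflects each spin of $X$ about its local field. It is a unitary
involution with $R_XE_X=E_XR_X=E_X$. It reverses each torque
$\partial H/\partial\theta_i$ with $i\in X$, so $R_XD_X=-D_X$. A sweep is
$W=R_AR_B$. We put $\delta_n(g)=\|g-W^ng\|$.

\vskip3mm
\noindent{\bf Hybrid Cycle:}\\
Draw $N\ge0$ from a law $w$ with finite mean $\bar N$. Perform $N$ OR sweeps
and then one HB sweep. The transition operator is $P=\sum_nw_nW^nE_AE_B$. A
subscript $N$ in place of $w$ means that $N$ is fixed, and $N=0$ is pure heat
bath.

\vskip3mm
\noindent{\bf Scale-Free Cycle (subscript $*$):}\\
This is the algorithm we propose. It is the hybrid cycle with
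\begin{equation}\label{law}
w_n=\frac1{4L^2}+\frac1{4n^2\ln L}\qquad(1\le n\le L)
\end{equation}
and the remaining probability on $n=0$. It has $\bar N<1$.

\vskip3mm
For $\langle f\rangle=0$ we measure the integrated autocorrelation time in
sweeps of either kind,
\begin{equation}
\tau_w(f)=(1+\bar N)\,\frac{\Gamma_w(f)}{\|f\|^2},\qquad
\Gamma_w(f)=\sum_{t\ge0}(f,P^tf).
\end{equation}
The average of $f$ over $T$ cycles has asymptotic variance
$(2\Gamma_w(f)-\|f\|^2)/T$. A different CPU ratio between OR and HB changes
only constants.

Although $P$ violates detailed balance, $\Gamma_w$ obeys a variational
principle up to constant factors. Define
\[
\cD_w(g)=\cE(g)+\sum_nw_n\delta_n(g)^2,\qquad
[f]_w=\sup_g\frac{|(f,g)|}{\cD_w(g)^{1/2}} .
\]
This is a norm on observables of mean zero, and
\begin{equation}\label{fast}
[f]_w\le\|f\|\qquad\text{if $E_Af=0$ or $E_Bf=0$.}
\end{equation}

\begin{lemma}\label{var}
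For every $w$ and every $f$ of mean zero,
$\ \frac1{1694}[f]_w^2\le\Gamma_w(f)\le14\,[f]_w^2$.
\end{lemma}

\begin{proof}
Put $K=E_AE_B$, $P_n=W^nK$ and
\[
\eta^2=\|g\|^2-\|Kg\|^2=\|g-E_Bg\|^2+\|E_Bg-Kg\|^2 .
\]
Then $\|g-E_Ag\|^2\le\|g-Kg\|^2\le2\eta^2$. Hence $\cE(g)\le3\eta^2$ and
$\delta_n(g)^2\le2\|g-P_ng\|^2+4\eta^2$. Since
$2(g,g-P_ng)=\|g-P_ng\|^2+\eta^2$, we obtain
\begin{equation}\label{coer}
\cD_w(g)\le14\,(g,(1-P)g).
\end{equation}

Next, $U=W^nR_A$ is a unitary involution and $P_n=UE_AE_B$. Therefore
\[
1-P_n=\tfrac12(1-U)^2+U(1-E_A)^2+UE_A(1-E_B)^2 .
\]
Put $S(g)=\|g-Ug\|+\|g-E_Ag\|+\|g-E_Bg\|$. The three norms
$\|(1-U)\phi\|$, $\|(1-E_A)U\phi\|$ and $\|(1-E_B)E_AU\phi\|$ are each at
most $S(\phi)$. So $|(\phi,(1-P_n)g)|\le S(\phi)S(g)$. From
$\|g-Ug\|\le\delta_n(g)+2\|g-E_Ag\|$ we get
$S(g)^2\le11(\cE(g)+\delta_n(g)^2)$. Averaging over $n$,
\begin{equation}\label{sector}
|(\phi,(1-P)g)|\le11\,\cD_w(\phi)^{1/2}\,\cD_w(g)^{1/2}.
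\end{equation}

At finite $L$ the Gibbs density is bounded above and below. Thus $\cE$ has a
positive gap, and $\|P\|<1$ on functions of mean zero. Take $g=(1-P)^{-1}f$,
so that $\Gamma_w(f)=(f,g)=(g,(1-P)g)$. By (\ref{coer}),
$\Gamma_w^2\le[f]_w^2\,\cD_w(g)\le14[f]_w^2\,\Gamma_w$. By (\ref{sector}) and
(\ref{coer}), $[f]_w^2\le121\,\cD_w(g)\le1694\,\Gamma_w$.
\end{proof}

\section{Heat Bath Algorithm and Fixed Mixtures}

We first determine what a fixed admixture of OR can achieve.

\begin{theorem}\label{th1}
{\rm(i)} With absolute constants, for every $f$ of mean zero and every $N$,
\[
\frac{c}{N+1}\,\tau_0(f)\le\tau_N(f)\le C(N+1)\,\tau_0(f).
\]
So a fixed $N$ changes no dynamical exponent.

{\rm(ii)} Let $a$ be the pyramid, let $\Upsilon\ge\Upsilon_0>0$, and let
$L\ge L_0(\beta,\Upsilon_0)$. With constants depending on $\beta$ and
$\Upsilon_0$,
\[
\tau_N(f)\ge\frac{cL^2}{N+1}\quad\text{for every }N,\qquad
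\tau_w(f)\ge cL\quad\text{for every law }w .
\]
This holds for $f=x$. It also holds for some $O(2)$-invariant spin-wave
observable with $\|f\|_4\le C\|f\|$.

{\rm(iii)} There are absolute constants $\beta_0,c$ such that, for the
pyramid, $\beta\ge\beta_0$ and $L\le e^{c\beta}$,
\[
\tau_N(x)\ge\frac{cL^2}{\beta(N+1)}\quad\text{for every }N .
\]
\end{theorem}

Since $E_XD_X=0$, eqs.~(\ref{norms}) and (\ref{fast}) give
$\tau_0(x)\le CL^2$. In case (ii) the exponent of $x$ at fixed $N$ is thus
exactly 2.

\begin{proof}[Proof of {\rm(i)}]
We have $\|g-R_Xg\|\le2\|g-E_Xg\|$ and $\delta_n\le n\delta_1$. Hence
\begin{equation}\label{ceil}
\delta_n(g)^2\le8n^2\cE(g),
\end{equation}
and $\cE\le\cD_N\le(1+8N^2)\cE$. Now apply Lemma~\ref{var}.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
\emph{Step 1: column currents.} The derivative of $H$ under a rotation of
column $m$ is $I_{m-1}-I_m$. Integration by parts gives
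\[
\beta(I_{m-1}-I_m,I_{m'})=
\begin{cases}Le&m'=m-1,\\-Le&m'=m,\\0&\text{otherwise.}\end{cases}
\]
So $\beta(I_m,I_{m'})-Le\,1_{m=m'}$ does not depend on $m$ or $m'$. The
definition of $\Upsilon$ fixes its value:
\begin{equation}\label{ward}
\beta(I_m,I_{m'})=Le\,1_{m=m'}-\Upsilon .
\end{equation}
Write $x=x_1+x_2$ for the horizontal and vertical contributions. Then
$x_1=I_+-I_-$ and $I=I_++I_-$, where $I_\pm$ is $L^{-1}\sum I_m$ over the
rising or the falling half of $\alpha$. By (\ref{ward}), $\beta\|x_1\|^2=e$.

\emph{Step 2: a local filter.} Put $b=\lfloor\Upsilon_0L/16\rfloor$, which is
at least 2 for large $L$. The Fej\'er polynomial
\[
q(1-\cos\omega)=\Big(\frac{\sin(b\omega/2)}{b\sin(\omega/2)}\Big)^2
\]
has degree $b-1$ and $q(0)=1$. On the spectrum $[0,2]$ of $\Delta$,
\begin{equation}\label{fejer}
0\le q(\lambda)\le\min\Big(1,\frac2{b^2\lambda}\Big)\le\frac3{1+b^2\lambda}.
\end{equation}
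Let $Q=1-q(\Delta)$, so that $0\le Q\le1$.

We have $QI_m=\Delta g$, where $g$ is a polynomial of degree $b-2$ in $\Delta$
applied to $I_m$. Each $E_X$ widens the support by one column, so $g$ depends
only on the columns $m-b+2,\dots,m+b-1$. The spins of $X$ are conditionally
independent. Hence $(1-E_X)g$ is orthogonal to every function of the other
columns. It follows that $(I_{m'},QI_m)=0$ when $m$ and $m'$ are at distance
at least $b$.

Thus $(I_+,QI_-)$ is a sum of two terms $(V,QV')$, one for each place where
the halves meet. Here $V$ and $V'$ are $L^{-1}$ times sums of $b$ consecutive
$I_m$. By (\ref{ward}), $\beta\|V\|^2$ and $\beta\|V'\|^2$ are at most $b/L$.
Therefore
\[
\beta(x_1,Qx_1)=\beta(I,QI)-4\beta(I_+,QI_-)\le e-\Upsilon+8b/L ,
\]
which gives $\beta(x_1,q(\Delta)x_1)\ge\Upsilon_0/2$. A vertical translation
by $L/2$ preserves $H$, $\Delta$ and $x_1$, and reverses $x_2$. The cross term
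therefore vanishes, and $\beta(x,q(\Delta)x)\ge\Upsilon_0/2$.

\emph{Step 3: a slow test function.} Let $G_0=(1+b^2\Delta)^{-1}x$. By
(\ref{fejer}), $\beta(x,G_0)\ge\Upsilon_0/6$. Also
$\cE(G_0)\le\|x\|^2/4b^2\le C/L^2$. Put $G_1=E_AG_0$ and $G=E_BG_1$. Both are
within $C/L$ of $G_0$ in norm. All operators used here are Markov operators
preserving the Gibbs measure, and $\|x\|_4\le C$ by (\ref{tail}). So for large
$L$,
\begin{equation}\label{Gprop}
(x,G)\ge\gamma:=\frac{\Upsilon_0}{12\beta},\qquad \cE(G)\le\frac C{L^2},\qquad
\|G\|_4\le C .
\end{equation}
The function $G$ depends only on $A$, and $G_1$ only on $B$. Hence
$\partial G=-\beta E_B\big((G_1-G)D_A\big)$. Given $A$, the torque $D_A$ is a
sum of $L^2/2$ independent terms bounded by 4. Its conditional variance is at
most $8L^2$, so $\|\partial G\|\le C$.

\emph{Step 4: an invariant observable.} The function $G$ is invariant under
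rotations and odd under $\theta\to-\theta$. Put $M=\Pi|G|$ and $f=|G|-M$. Then
$f$ is $O(2)$-invariant, $\Pi f=0$ and $\|f\|_4\le C$. We claim that
$\|f\|\ge c$.

Let $M_0=\gamma/(2\|x\|)$. On orbits with $M\ge M_0$ define
$\chi(y)=2\int_0^y(1-|y'|/M)_+\,dy'$. On the other orbits let $\chi=0$. In
both cases
\[
|G-\chi(G)|\le|f|+M_0,\qquad|\chi'(G)|\le2|f|/M_0 .
\]
Integration by parts along the orbits gives
$\beta(x,\chi(G))=\langle\chi'(G)\,\partial G\rangle$. Consequently
\[
\gamma\le(x,G)\le\|x\|\,\|f\|+\frac\gamma2+
\frac{2\|f\|\,\|\partial G\|}{\beta M_0},
\]
which proves the claim. Moreover $(f,|G|)=\|f\|^2$ and $\cE(|G|)\le\cE(G)$.

\emph{Step 5.} For both observables we now have a test function $g$, namely
$G$ or $|G|$, with overlap at least $c$, with $\|g\|\le C$, and with
$\cE(g)\le C/L^2$. By (\ref{ceil}), $\cD_N(g)\le C(N+1)^2/L^2$. Combining
(\ref{ceil}) with $\delta_n(g)\le2\|g\|$ gives $\delta_n(g)^2\le Cn/L$. Hence
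$\cD_w(g)\le C(1+\bar N)/L$. Lemma~\ref{var} yields both bounds.
\end{proof}

\begin{proof}[Proof of {\rm(iii)}]
All constants in this proof are absolute. Call a bond bad if
$J_{ij}\cos(\theta_i-\theta_j)<0$. Let $p$ be the largest probability that a
given bond is bad. Minus the energy of a plaquette with unit spins
$s_1,\dots,s_4$ is
\[
s_2\cdot(s_1+s_3)+s_4\cdot(s_3-s_1)\le|s_1+s_3|+|s_3-s_1|\le2\sqrt2 .
\]
Equality forces all four bond terms to equal $1/\sqrt2$, and the ground states
attain it on every plaquette \cite{Villain}. By compactness, a bad bond raises
the plaquette energy by at least a constant.

The Gibbs measure is invariant under reflections in lattice lines, and hence
reflection positive for them. The chessboard estimate \cite{FILS} then bounds
the probability of a reflection-symmetric plaquette event by the power
$1/L^2$ of the probability that it occurs on all plaquettes. Restricting all
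angles to within $\beta^{-1/2}$ of a ground state gives
$Z\ge e^{-\beta H_{\min}}(c/\sqrt\beta)^{L^2}$. Therefore
$p\le C\sqrt\beta\,e^{-c\beta}$. With suitable constants in the statement,
$L^2p\le1$ and $p$ is small.

For a horizontal bond from $j$ in column $m$ to $i$ in column $m+1$, let
$\phi=\theta_i-\theta_j$ if $J_{ij}=1$, and $\phi=\theta_i-\theta_j-\pi$
otherwise. Fix a smooth $2\pi$-periodic $\psi$ with $\psi(\phi)=\phi$ for
$|\phi|\le\pi/2$. Define
\[
g=\frac1L\sum_{\rm horizontal\ bonds}\sin\frac{2\pi(m+1/2)}L\;\psi(\phi).
\]
The sine has the sign of $\alpha(m+1)-\alpha(m)$. Hence
$\beta(x,g)=\langle\partial g\rangle\ge2/\pi-Cp\ge1/2$.

Given one sublattice, $g$ is a sum of independent single-site terms. So
$2\cE(g)$ is the sum over all sites of the mean square change of $g$ under a
single heat bath update. Suppose that neither horizontal bond at the site is
bad, before or after the update. Then the two angles $\phi$ change by opposite
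amounts, and $g$ changes by at most $2\pi^2/L^2$. The other case has
probability at most $4p$, and there the change is at most $C/L$. Thus
$\cE(g)\le C(L^{-2}+p)\le CL^{-2}$. Now use Lemma~\ref{var} with
(\ref{norms}) and (\ref{ceil}).
\end{proof}

\section{Efficiency of Scale-Free Overrelaxation}

We now turn to the law (\ref{law}). The following result needs no assumption
on the phase of the system.

\begin{theorem}\label{th2}
Let $\beta>0$ be arbitrary.

{\rm(i)} With an absolute constant, for every $f$ of mean zero and
$0\le N\le L$,
\[
\tau_*(f)\le C\min\{N+1,\ \ln L,\ L/N\}\;\tau_N(f).
\]

{\rm(ii)} For every twist of amplitude $\ell$,
\[
\tau_*(x)\le C\min\{\ell\ln L,\ L\}.
\]
For $\beta\ge1$ the constant is absolute.

{\rm(iii)} For every twist of amplitude $\ell$ and every spin-wave
observable $f$,
\[
\tau_*(f)\le C\,\ell^{4/3}(\ln L)^2\,\frac{\|f\|_4^2}{\|f\|^2}.
\]
\end{theorem}

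By (i), the scale-free cycle is within a constant factor of both mixtures
$N=3$ and $N=3L/8$, for every observable. The converse fails. Any cycle has
$\Gamma_N(f)\ge\|f\|^2/2$, so $N=3L/8$ costs order $L$ for all observables.
By (ii), the scale-free cycle is far quicker on short waves.

\begin{proof}[Proof of {\rm(i)}]
Let $m\le n\le L$. Square the inequality
$\delta_m\le\delta_k+\delta_{|m-k|}$ and average over $k=1,\dots,n$. This
gives $\delta_m^2\le(6/n)\sum_{k\le n}\delta_k^2$. We use it with the second
term of (\ref{law}), and again, for $n=L$, with the first term. The result is
\begin{equation}\label{lam}
\max_{m\le n}\delta_m(g)^2\le\lambda_n\cD_*(g),\qquad
\lambda_n=24\min(n\ln L,\,L).
\end{equation}
Together with (\ref{ceil}), this shows that
$\cD_N\le(1+\min(8N^2,\lambda_N))\,\cD_*$. Apply Lemma~\ref{var}.
\end{proof}

The acceleration comes from the identity
\[
D_B-WD_B=x+R_Ax ,
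\]
which is valid for any real profile $a$. For constant $a$ the right side
vanishes. So an OR sweep conserves the total torque on a sublattice exactly.
For slowly varying $a$, the torque acts as a momentum and $x$ as the force on
it. We need a more general form of this identity.

\begin{lemma}\label{tele}
Let $\Phi=\Phi_A+\Phi_B$ with $R_X\Phi_X=-\Phi_X$. Then for $1\le n\le L$,
\[
[\Phi]_*\le2\sqrt{\lambda_n}\,\big(\|\Phi\|+\|\Phi_B\|/n\big).
\]
\end{lemma}

\begin{proof}
Put $\Psi=(1+R_A)\Phi$. Then $\Psi=(1+R_A)\Phi_B=(1-W)\Phi_B$. The sum
$\sum_{k<n}W^k\Psi$ telescopes to $\Phi_B-W^n\Phi_B$, so
\[
n(g,\Psi)=\sum_{k=0}^{n-1}(g-W^{-k}g,\Psi)+(g-W^{-n}g,\Phi_B).
\]
By (\ref{lam}), $[\Psi]_*\le\sqrt{\lambda_n}\,(2\|\Phi\|+\|\Phi_B\|/n)$. The
remainder $\Phi-\Psi/2=(1-R_A)\Phi/2$ is annihilated by $E_A$. By
(\ref{fast}) it contributes at most $\|\Phi\|$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{th2}(ii)}]
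Take $\Phi_X=D_X$ and $n=\ell$ in Lemma~\ref{tele}. By (\ref{norms}),
$[x]_*^2\le32\lambda_\ell/\beta$ and $\|x\|^2\ge2\epsilon_0/\beta$. Apply
Lemma~\ref{var}.
\end{proof}

For part (iii) we first write a spin-wave observable as a derivative along
the twist.

\begin{lemma}\label{stein}
If $\Pi f=0$, then $f=\partial^*F$ with $\|F\|\le C\|f\|_4$ and
$\|F\|_4\le CL\|f\|_4$.
\end{lemma}

\begin{proof}
Orient every bond so that $a_i-a_j=1$. Then
\begin{equation}\label{orbit}
H(\theta+sa)=-{\rm Re}\,(Ye^{is}),\qquad
Y=\sum_{\langle ij\rangle}J_{ij}e^{i(\theta_i-\theta_j)} .
\end{equation}
Measure $s\in[-\pi,\pi]$ from the minimum of $H$ on the orbit. The conditional
density is then proportional to $\rho(s)=e^{\kappa\cos s}$, with
$\kappa=\beta|Y|$. Also $\partial^*F=-(L\rho)^{-1}\,d(\rho F)/ds$. We take
\[
F(s)=\frac L{\rho(s)}\int_s^\pi f\rho=-\frac L{\rho(s)}\int_{-\pi}^sf\rho .
\]
The two expressions agree because $\Pi f=0$, and $F(\pm\pi)=0$.

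For $0\le s\le s+r\le\pi$ we have
$\cos s-\cos(s+r)\ge2\sin^2(r/2)\ge2r^2/\pi^2$. Hence
$\int_s^\pi\rho\le C(1+\kappa)^{-1/2}\rho(s)$. So for $s\ge0$, $|F(s)|$ is at
most $CL(1+\kappa)^{-1/2}$ times the $\rho$-average of $|f|$ over $[s,\pi]$.
The same holds with $[-\pi,s]$ for $s\le0$. By Hardy's inequality such
averaging has norm at most $p/(p-1)$ on $L^p$. Thus for $p=2,4$,
\[
\Pi|F|^p\le CL^p(1+\kappa)^{-p/2}\,\Pi|f|^p .
\]

This proves the bound on $\|F\|_4$. For $p=2$ the prefactor is bounded on the
orbits with $|Y|>\epsilon_0L^2$. Since $|Y|\ge-H$, eq.~(\ref{Zlow}) shows that
the other orbits have probability at most $e^{-\beta\epsilon_0L^2}$. They
contribute at most $CL^2e^{-\beta\epsilon_0L^2/2}\|f\|_4^2$ to $\|F\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{th2}(iii)}]
By Lemma~\ref{stein} and rescaling we may assume that $f=\partial^*F$ with
\[
\|f\|\le1,\qquad\|F\|\le1,\qquad\|F\|_4\le L .
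\]
Write $\Lambda=\ln L$. By Lemma~\ref{var} it suffices to show that
$[f]_*^2\le C\ell^{4/3}\Lambda^2$.

Each $y\in\{x,D_A/\ell,D_B/\ell\}$ satisfies $|y|\le2L$. Splitting at
$y^2=96\Lambda/\beta$ and using (\ref{tail}), we get for any $h$
\begin{equation}\label{weight}
\|yh\|\le C\sqrt\Lambda\,\|h\|+CL^{-5}\|h\|_4 .
\end{equation}
Below we apply this only to functions with $\|h\|_4\le CL^3$. The last term is
then at most $CL^{-2}$ and is absorbed in the stated bounds. In particular
$\|\partial F\|\le\|f\|+\beta\|xF\|\le C\sqrt\Lambda$.

\emph{Step 1: slow and fast parts.} Let $t=\ell^{4/3}$, and put
\[
u=(t^{-1}+\Delta)^{-1}F,\qquad h_X=u-E_Xu,\qquad G=E_Bu/t .
\]
Since $\Delta u=h_A+h_B$, we have
\begin{equation}\label{split}
F=G+h_A+(1+1/t)\,h_B .
\end{equation}
The operator $(1+t\Delta)^{-1}$ is a geometric mixture of powers of
$(E_A+E_B)/2$. So $\|u\|_p\le t\|F\|_p$ and $\|\Delta u\|_p\le2\|F\|_p$. Hence
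$\|h_A\|^2+\|h_B\|^2=(u,\Delta u)\le2t$. By (\ref{weight}),
\begin{equation}\label{xh}
\|x\Delta u\|\le C\sqrt\Lambda,\qquad\|xh_X\|\le C\sqrt{t\Lambda}.
\end{equation}

\emph{Step 2: regularity along the twist.} Shifting the integration variables
in $E_X$ gives
\begin{equation}\label{comm}
\partial E_Xg=E_X\partial g-\beta E_X\big(x(g-E_Xg)\big).
\end{equation}
Since $x$ is bounded at fixed $L$, the geometric series for $u$ may be
differentiated term by term. Thus $v=\partial u$ lies in $L^2$, and
\[
v/t+\Delta v+\beta\sum_XE_X(xh_X)=\partial F .
\]
Take the scalar product with $v$ and write $E_Xv=v-(v-E_Xv)$. This gives
\begin{align*}
\frac{\|v\|^2}t+\cE(v)
&=(v,\partial F-\beta x\Delta u)+\beta\sum_X(v-E_Xv,\,xh_X)\\
&\le C\sqrt\Lambda\,\|v\|+C\sqrt{t\Lambda\,\cE(v)} .
\end{align*}
Therefore
\begin{equation}\label{reg}
\|v\|\le Ct\sqrt\Lambda,\qquad\cE(v)\le Ct\Lambda .
\end{equation}

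\emph{Step 3: heat bath removes the fast parts.} By (\ref{comm}),
\[
\partial^*h_X=(1-E_X)(\beta xh_X-v).
\]
So (\ref{fast}), (\ref{xh}) and (\ref{reg}) give
\begin{equation}\label{fastpart}
[\partial^*h_X]_*^2\le Ct\Lambda .
\end{equation}

\emph{Step 4: overrelaxation removes the slow part.} We have
$\|G\|\le1$ and $\|G\|_4\le L$. By (\ref{weight}), (\ref{xh}), (\ref{comm})
and (\ref{reg}), both $\|\partial G\|$ and $\|\partial^*G\|$ are at most
$C\sqrt\Lambda$. The function $G$ depends only on $A$, and $\bar G=E_AG$
depends only on $B$. Decompose
\[
\partial^*G=\Phi_A+\Phi_B+k,
\]
where
\[
\Phi_A=\beta D_A\bar G,\qquad\Phi_B=\beta D_BG,\qquad
k=\beta D_A(G-\bar G)-\partial G .
\]
Then $R_X\Phi_X=-\Phi_X$. Since $\partial G=\partial_A(G-\bar G)$, integration
by parts in the spins of $A$ gives $E_Ak=0$.

We have $\|G-\bar G\|\le(\|h_A\|+\|h_B\|)/t\le2/\sqrt t$. Using
(\ref{weight}) and $t\le\ell^2$, we find
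\[
\|k\|\le C\ell\sqrt{\Lambda/t},\qquad
\|\Phi_A+\Phi_B\|\le\|\partial^*G\|+\|k\|\le C\ell\sqrt{\Lambda/t},
\]
and $\|\Phi_B\|\le C\ell\sqrt\Lambda$. Apply Lemma~\ref{tele} with
$n=\lceil\sqrt t\,\rceil$ to $\Phi_A+\Phi_B$, and (\ref{fast}) to $k$. The
result is
\begin{equation}\label{slowpart}
[\partial^*G]_*^2\le C\ell^2\Lambda^2/\sqrt t .
\end{equation}

Finally, (\ref{split}), (\ref{fastpart}) and (\ref{slowpart}) give
\[
[f]_*^2\le C\big(t\Lambda+\ell^2\Lambda^2/\sqrt t\,\big)
\le C\ell^{4/3}\Lambda^2 .\qedhere
\]
\end{proof}

The theorem also bears on a general observable $f$ of mean zero. Let
$\Pi_1,\dots,\Pi_m$ belong to any $m$ twists. Then $f-\Pi_m\cdots\Pi_1f$ is a
sum of $m$ spin-wave observables, each with $L^4$ norm at most $2\|f\|_4$. By
Lemma~\ref{var},
\begin{equation}
\Gamma_*(f)\le C\,\Gamma_*(\Pi_m\cdots\Pi_1f)
+Cm^2L^{4/3}(\ln L)^2\|f\|_4^2 .
\end{equation}
Any slower relaxation must come from the part of $f$ that survives the
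averaging over twists.

\section*{Conclusion}

A fixed admixture of overrelaxation leaves every dynamical exponent of the
checkerboard heat bath algorithm exactly unchanged. The scale-free admixture
does change exponents. Wherever the helicity modulus stays positive, it lowers
that of the longest current mode from 2 to 1, which is optimal among all
hybrid cycles. It lowers that of the whole spin-wave sector from at least 2 to
at most $4/3$. With no assumption on the helicity modulus, the speedup over
heat bath for the current mode is at least $cL/\beta$ for $\beta\ge\beta_0$
and $L\le e^{c\beta}$. It therefore exceeds any constant. The constants in
our bounds are not optimized, and we report no simulations.

By (\ref{orbit}), the energy along a twist is a pure cosine. So one prescribed
twist can also be updated by an exact heat bath or microcanonical move. This
is a rejection-free version of the piecewise linear multigrid moves of
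refs.~\cite{GS,HMM}, and is related to the block rotations suggested in
ref.~\cite{PP}. The scale-free cycle treats all twists at once and uses only
single-spin updates.

We do not know whether $4/3$ can be replaced by 1 in Theorem~\ref{th2}(iii).
Nor does our method reach the chiral transition, since a discrete symmetry
supplies no conserved torque.

\end{document}
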